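\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}[section]

\DeclareMathOperator*{\Res}{Res}
\DeclareMathOperator{\Aut}{Aut}
\newcommand{\pv}{\mathrm{pv}\!\!\int}
\newcommand{\bc}{\mathbb{C}}
\newcommand{\bp}{\mathbb{P}}
\newcommand{\ca}{\mathcal{A}}
\newcommand{\cg}{\mathcal{G}}
\newcommand{\modm}{\mathcal{M}}

\begin{document}

\title{Graph integrals and the uniqueness of Eynard-Orantin invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The symplectic invariants $F^g$ of a spectral curve of any genus are expressed as finite sums of integrals over tangent directions, indexed by graphs with trivalent and univalent vertices. The formula is not recursive and each of its terms is invariant under $SL(2,\bc)$. We also prove a converse to symplectic invariance: a universal polynomial in the local data of the recursion which is symmetric in the two coordinates of the plane is a polynomial in the $F^g$.
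\end{abstract}

\maketitle

\section{Introduction}

The recursion of Eynard and Orantin \cite{EO} starts from a spectral curve $S=(C,x,y,B)$ and produces differentials $\omega^g_n$ on $C^n$ and numbers $F^g$, $g\geq2$. Here $C$ is a compact Riemann surface and $dx$, $dy$ are linearly independent meromorphic differentials, so $x$ and $y$ may have logarithmic singularities. The zeros of $dx$, called branch points, are simple, and $dy$ is holomorphic and non-zero at them. The kernel $B$ is any symmetric bidifferential whose only singularity is the pole $dzdw/(z-w)^2$ on the diagonal.

The $F^g$ are called symplectic invariants because, under suitable conditions at the poles, they are preserved by transformations such as $(x,y)\mapsto(y,-x)$. The recursion hides this, since it takes residues at the zeros of $dx$ only. Norbury and Scott \cite{NS} sought simpler expressions for $\omega^g_n$ and general formulae for $F^g$, and for $x=z+1/z$ they expressed both through quasi-polynomials. This paper answers two questions for curves of any genus. Is there a closed formula for $F^g$ in which the symmetry is visible? Can any other symplectic invariants be built from the same data?

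The formula uses the Gauss map $\theta=-dx/dy:C\to\bp^1$. Put
\[ m=-\Big(\frac{d\theta}{dy}\Big)^2,\qquad \sigma\,d\theta^2=B_y:=\lim_{w\to z}\Big(B(z,w)-\frac{dy(z)dy(w)}{(y(z)-y(w))^2}\Big).\]
For 1-forms $\varphi=f\,d\theta$, and with $'=d/d\theta$, define
\begin{equation}\label{eq:YT}
Y(\varphi^1,\varphi^2,\varphi^3)=mf^1f^2f^3,\qquad T(\varphi)=\frac1{48}(mf')'+\frac12m\sigma f.
\end{equation}
Let $\cg_{g,n}$ be the set of connected graphs with $n$ labelled legs and $k=2g-2+n$ vertices, each of valence 3 or 1. Multiple edges are allowed but loops are not, and automorphisms may permute parallel edges. For $\Gamma\in\cg_{g,0}$ put a copy of $B$ on each edge, and apply $Y$ or $T$ at a point $p_v\in C$ for each vertex $v$. This gives a meromorphic function $V_\Gamma$ on $C^k$. Its trace
\[ W_\Gamma(\theta_1,\dots,\theta_k)=\sum_{\theta(p_v)=\theta_v}V_\Gamma(p_1,\dots,p_k)\]
is a rational function. Write $\pv$ for the iterated principal value integral over $(\bp^1)^k$, using the round probability measure on each factor.

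\begin{theorem}\label{th:formula}
Suppose that
\begin{equation}\tag{A}\label{eq:A}
\text{each zero of $\theta$ is a branch point or a pole of $dx\,dy$ of order at least $3$.}
\end{equation}
Then for $g\geq2$
\begin{equation}\label{eq:main}
F^g=\sum_{\Gamma\in\cg_{g,0}}\frac1{|\Aut\Gamma|}\,\pv W_\Gamma .
\end{equation}
Each integral is invariant under the action of $SL(2,\bc)$ on $(x,y)$.
\end{theorem}

For any curve, (\ref{eq:A}) holds for $(x+cy,y)$ with all but finitely many $c$. It also holds when $x=z+1/z$ and $y$ is a Laurent polynomial plus a multiple of $\ln z$. The number 3 cannot be lowered to 2: the curve $(z+1/z,z)$ has $F^g=\chi(\modm_g)\neq0$, see \cite{NS}, while $(z,-z-1/z)$ has no branch points.

To state the second theorem, let $z\mapsto\hat z$ be the local involution at a branch point $a$ which preserves $x$. Subscripts $\pm$ will denote the even and odd parts of a function or differential under this involution. In a coordinate $\zeta$ with $\hat\zeta=-\zeta$ expand
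\[ y_-dx=\sum_{j\geq0}t_{a,j}\zeta^{2j+2}d\zeta,\qquad B=\Big(\frac{\delta_{ab}}{(\zeta-\zeta')^2}+\sum_{i,j\geq0}B_{a,i;b,j}\zeta^i\zeta'^j\Big)d\zeta d\zeta'.\]
The number $F^g$ depends only on the odd parts of $ydx$ and $B$, that is, on the $t_{a,j}$ and $B_{a,2i;b,2j}$. Define a {\em local invariant} to be a finite sum
\begin{equation}\label{eq:G}
G=\sum_{r\geq0}\frac1{r!}\sum_{a_1,\dots,a_r}G_r(a_1,\dots,a_r)
\end{equation}
over tuples of distinct branch points, where $G_r$ is a symmetric polynomial in $t_{a,0}^{-1}$, $t_{a,j}$ and $B_{a,2i;b,2j}$ for $a,b\in\{a_1,\dots,a_r\}$. We require that $G_r$ is the same polynomial for all curves, that it is independent of the choice of the coordinates $\zeta$, and that each $a_s$ appears in each of its monomials. Local invariants form an algebra which contains the $F^g$.

Call $S$ a {\em one-point curve} if $x$ and $y$ are meromorphic functions whose only pole is one common point, and all zeros of $dx\,dy$ are simple.

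\begin{theorem}\label{th:unique}
A local invariant satisfies $G(C,x,y,B)=G(C,y,-x,B)$ for all one-point curves if and only if it is a polynomial in $F^2,F^3,\dots$. These generators are algebraically independent.
\end{theorem}

Thus symmetry alone singles out the algebra generated by the $F^g$, with no reference to the recursion or to the moduli space of curves. The theorem makes no claim about expressions which involve the even part of $B$, or about non-local invariants such as periods.

There is also a formula for $\omega^g_n$. For $\Gamma\in\cg_{g,n}$ define $V_\Gamma$ as before, with $B(z_i,\cdot)$ on the $i$th leg. For small $\theta_v$ let $W^{\rm loc}_\Gamma$ be the part of $W_\Gamma$ in which all $p_v$ lie near branch points. It is a series of homogeneous rational functions of $\theta_1,\dots,\theta_k$. Let $[W^{\rm loc}_\Gamma]_0$ be the term of degree zero.

\begin{theorem}\label{th:omega}
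For every spectral curve, $n>0$ and $2g-2+n>0$,
\[ \omega^g_n(z_1,\dots,z_n)=\sum_{\Gamma\in\cg_{g,n}}\frac1{|\Aut\Gamma|}\,\pv\,[W^{\rm loc}_\Gamma]_0 .\]
\end{theorem}

\begin{cor}\label{th:WK}
For $n>0$, $2g-2+n>0$ and $(g,n)\neq(1,1)$,
\[ \prod_{i=1}^n(2d_i-1)!!\int_{\overline{\modm}_{g,n}}\psi_1^{d_1}\cdots\psi_n^{d_n}=\sum_{\Gamma\in\cg_{g,n}}\frac1{|\Aut\Gamma|}\,\pv\prod_{i=1}^n\theta_{v_i}^{2d_i}\prod_{{\rm edges}\ vv'}P_{vv'},\]
where $v_i$ carries the $i$th leg, $P_{vv'}=(\theta_v-\theta_{v'})^{-2}$ if both ends are trivalent, and $P_{vv'}=\frac18(\theta_v-\theta_{v'})^{-4}$ if one end is univalent.
\end{cor}

The symmetry of $F^g$ is due to Eynard and Orantin \cite{EO,EOxy}. It can fail because of contributions from poles, which are studied in \cite{BHLMR,EOabout,Hock}. The effect of exchanging $x$ and $y$ on $\omega^g_n$ is determined in \cite{ABDKS}. None of these symmetry results is assumed here.

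The closest earlier formula is the sum over stable graphs of \cite{KO,Eyn,DOSS}, which we use. It has vertices of all genera and valences, weighted by intersection numbers, and it is tied to the projection $x$. The idea that the recursion comes from a chiral boson with a cubic interaction is due to Dijkgraaf and Vafa \cite{DV}, whose vertex is a contour integral around the branch points. Principal value integrals on configuration spaces were developed by Li and Zhou \cite{LZ}, who applied them to the graph integrals of \cite{Dij} on elliptic curves. Corollary~\ref{th:WK} may be compared with Kontsevich's formula \cite{Kon}, which uses ribbon graphs with $4g-4+2n$ vertices.

Section~\ref{sec:EO} recalls the recursion and sets up the integrals. Section~\ref{sec:shear} shows that an expression which is invariant under $x\mapsto x+cy$ is determined by its leading term. The theorems are proved in Section~\ref{sec:proofs}, and Section~\ref{sec:ex} works out examples.

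\section{Eynard-Orantin invariants}\label{sec:EO}

We use the signs of \cite{NS}. Put $\omega^0_2=B$ and $N=\{1,\dots,n\}$. Omitting all terms which contain $\omega^0_1$, the recursion is
\begin{multline}\label{eq:rec}
\omega^g_{n+1}(z_0,z_N)=\sum_a\Res_{z=a}\frac{-\int_{\hat z}^zB(z_0,\cdot)}{4y_-(z)dx(z)}\Big[\omega^{g-1}_{n+2}(z,\hat z,z_N)\\
+\sum_{\substack{g_1+g_2=g\\ I\sqcup J=N}}\omega^{g_1}_{|I|+1}(z,z_I)\,\omega^{g_2}_{|J|+1}(\hat z,z_J)\Big],
\end{multline}
and $(2g-2)F^g=\sum_a\Res_a\Phi\,\omega^g_1$, where $d\Phi=ydx$.

Write the germ of a 1-form at a branch point as $\varphi=\sum\varphi_i\zeta^id\zeta$. Note that $\varphi_-$ consists of the terms with $i$ even. Let $\eta_{a,i}(z)$ be the coefficient of $\zeta^id\zeta$ in $B(z,\cdot)$ at $a$. It is a 1-form on $C$ whose only pole is $a$, and near a branch point $b$
\begin{equation}\label{eq:eta}
\eta_{a,i}=\Big(\delta_{ab}\,\frac{i+1}{\zeta^{i+2}}+\sum_jB_{a,i;b,j}\zeta^j\Big)d\zeta .
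\end{equation}

Let $\omega^{h,a}_l$ be the invariants of the single germ $y_-dx$ at $a$ with kernel $d\zeta d\zeta'/(\zeta-\zeta')^2$, and set
\[\Omega^a_{h,l}(\varphi^1,\dots,\varphi^l)=\Res_{\zeta_1=0}\cdots\Res_{\zeta_l=0}\omega^{h,a}_l\prod_{i=1}^l\int_0^{\zeta_i}\varphi^i .\]
Let $\Omega^a_{h,0}$ be the invariant $F^h$ of this germ. Each $\Omega^a_{h,l}$ depends only on the odd parts of its arguments. It is polynomial in $t_{a,0}^{-1}$ and the $t_{a,j}$, and homogeneous of degree $2-2h-l$ in $t$.

\begin{prop}[\cite{Eyn}, {\cite[Section 3]{DOSS}}]\label{th:stable}
The differential $\omega^g_n$ is a sum over connected stable graphs of genus $g$ with $n$ labelled legs and with a branch point assigned to each vertex. A graph is weighted by $1/|\Aut|$. An edge carries $\sum B_{a,i;b,j}\zeta^i\zeta'^jd\zeta d\zeta'$, the $i$th leg carries $B(z_i,\cdot)$, and $\Omega^a_{h,l}$ is applied at a vertex of genus $h$ and valence $l$ assigned to $a$. For $n=0$ the same sum gives $F^g$.
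\end{prop}

The case $n=0$ follows from $n=1$ by the dilaton equation at each vertex. The proposition holds for arbitrary germs of $ydx$ and $B$ at a finite set of points. Since the recursion uses no coordinates, $F^g$ is a local invariant. Moreover for $2g-2+n>0$ the differential $\omega^g_n$ is a sum of products of the $\eta_{a,i}$ with $i$ even, so its even part in any variable is holomorphic in that variable at each branch point.

\subsection{The two vertices.}

\begin{lemma}\label{th:vertex}
At a branch point $a$, with $t_j=t_{a,j}$ and $B_{00}=B_{a,0;a,0}$,
\begin{equation}\label{eq:YTzeta}
Y=\frac{\varphi^1_0\varphi^2_0\varphi^3_0}{t_0},\qquad T=\frac1{t_0}\Big(\frac{\varphi_2}{24}+\frac{\varphi_0B_{00}}2-\frac{t_1\varphi_0}{8t_0}\Big).
\end{equation}
The operators $Y$ and $T$ on $C$ are unchanged by the action of $SL(2,\bc)$.
\end{lemma}

\begin{proof}
By (\ref{eq:rec}) the right hand sides are the residue pairings of $\omega^0_3$ and $\omega^1_1$ with primitives of the forms at $a$. In particular they do not depend on $\zeta$. Choose $\zeta$ so that $x=x(a)+t_0\zeta^2/2$ and $y=y(a)+\zeta+\alpha\zeta^2+\gamma\zeta^3+\cdots$. Then $t_1=\gamma t_0$ and $\theta=-t_0(\zeta-2\alpha\zeta^2+(4\alpha^2-3\gamma)\zeta^3+\cdots)$. In any coordinate $\tau$, with $\varphi=\phi\,d\tau$,
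\begin{equation}\label{eq:tau}
Y=-\frac{\phi^1\phi^2\phi^3}{y_\tau^2\theta_\tau},\qquad mf'=-\frac{\phi_\tau\theta_\tau-\phi\,\theta_{\tau\tau}}{y_\tau^2\theta_\tau},\qquad m\sigma f=-\frac{\phi\,B_y/d\tau^2}{y_\tau^2\theta_\tau}.
\end{equation}
Taking $\tau=\zeta$ gives the formula for $Y$, and also
\[t_0(mf')'=2\varphi_2+(18\gamma-24\alpha^2)\varphi_0,\qquad t_0m\sigma f=(B_{00}-\gamma+\alpha^2)\varphi_0\]
at $a$. This gives the formula for $T$.

Replacing $x$ by $x+cy$ replaces $\theta$ by $\theta-c$ and does not change (\ref{eq:YT}). Hence at a general point $p$ the operators are given by (\ref{eq:YTzeta}) for linear symplectic coordinates $(x_1,y_1)$ with $dx_1(p)=0$. Any other such coordinates have the form $(\lambda x_1,\lambda^{-1}y_1+\mu x_1)$. They give the same involution and the same odd part of $y_1dx_1$.
\end{proof}

In terms of Proposition~\ref{th:stable}, $Y$ is the vertex of type $(0,3)$. The operator $T$ is the sum of the vertex of type $(1,1)$ and the vertex of type $(0,3)$ with a loop, the latter with its symmetry factor $1/2$.

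\begin{lemma}\label{th:regular}
For $\Gamma\in\cg_{g,0}$ the function $W_\Gamma$ on $(\bp^1)^k$ has poles only on the diagonals $\theta_i=\theta_j$.
\end{lemma}

\begin{proof}
Fix distinct values of $\theta_1,\dots,\theta_k$. The group $SL(2,\bc)$ acts on $\theta$ by M\"obius maps and fixes $V_\Gamma$, so we may assume that these values are finite. The kernels on the edges are holomorphic near the corresponding fibres. Since $dx$ and $dy$ have no common zero, $dy$ has no zero on these fibres. Also $B_y$ is holomorphic there, except for at most double poles at poles of $dy$. So each expression in (\ref{eq:tau}) has the form $h/\theta_\tau$ with $h$ holomorphic. Its trace is the trace of the holomorphic 1-form $h\,d\tau$ divided by $d\theta$, which is holomorphic. The trace commutes with $d/d\theta$. Now apply this to one vertex at a time.
\end{proof}

\subsection{Principal values.}

Let $\ca_k=\bc[\theta_i,(\theta_i-\theta_j)^{-1}]$. To integrate $f\in\ca_k$ in one variable, remove round discs of radius $\epsilon$ about the poles and let $\epsilon\to0$. This is the regularised integral of \cite[Section 2]{LZ}, and it can be computed with discs in any holomorphic coordinate.

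The operation can be iterated. Indeed, consider functions which are locally a smooth function divided by powers of local equations of the divisors $\theta_i=\theta_j$ and $\theta_i=\infty$. A partition of unity and partial fractions reduce the integral to the planar integral of $h(\theta)(\theta-\theta_j)^{-l-1}$, where $h$ is smooth with compact support and depends smoothly on parameters. This equals the convergent integral of $\partial^lh/(l!\,(\theta-\theta_j))$, which is smooth in all parameters. So the class is preserved.

We define $\pv f$ as the average of the iterated integral over the $k!$ orders, so that no form of Fubini's theorem is needed. It has the following properties.
\begin{enumerate}
\item[(P1)] $\pv1=1$, and $\pv f_1f_2=\pv f_1\cdot\pv f_2$ if $f_1$, $f_2$ depend on disjoint sets of variables.
\item[(P2)] $\pv f=0$ if $f$ is homogeneous of non-zero degree.
\item[(P3)] On functions with poles only on the diagonals of $(\bp^1)^k$, the integral is invariant under $SL(2,\bc)$.
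\end{enumerate}
Property (P1) is immediate, and (P2) follows from invariance under $\theta\mapsto e^{i\alpha}\theta$. For (P3), the functions with poles of bounded order form a finite dimensional holomorphic representation of $SL(2,\bc)$. The integral is a linear functional on it which is invariant under $SU(2)$, and hence under $SL(2,\bc)$.

\section{Invariance under shears}\label{sec:shear}

Call $c\in\bc$ {\em ordinary} if it is neither a critical value of $\theta$ nor the value of $\theta$ at a pole of $dx$ or $dy$. Then $S_c=(C,x+cy,y,B)$ is a spectral curve with Gauss map $\theta-c$ and with branch points $\theta^{-1}(c)$. So in the coordinate $\theta$ a shear acts by translation.

\subsection{Local expressions.}

At distinct points $p_1,\dots,p_r$, which are branch points or lie over ordinary values, put $u=\theta-\theta(p_s)$ and expand
\[ m=\sum_jm_{s,j}u^j,\qquad B=\Big(\frac{\delta_{ss'}}{(u-u')^2}+\sum_{i,j}\beta_{s,i;s',j}u^iu'^j\Big)du\,du'.\]
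Consider a monomial in $m_{s,0}^{-1}$, $m_{s,j}$ and $\beta_{s,i;s',j}$. We regard $\beta_{s,i;s',j}$, and likewise $B_{a,i;b,j}$, as an edge whose two half-edges have {\em orders} $i$ and $j$. Let $d_s$ be the degree of the monomial in the $m_{s,j}$. Its {\em weight} at $s$ is
\[3d_s-\sum j-\sum(i+1),\]
where the sums run over its factors $m_{s,j}$ and over the orders of its half-edges at $s$. The weight at $s$ vanishes exactly when the monomial is unchanged on rescaling $u$ at $p_s$ and re-expanding the tensors $m\,d\theta^{-3}$ and $B$.

A {\em local expression} is a finite sequence of symmetric polynomials $G_r$ in these variables, whose monomials have weight zero and $d_s\geq1$ at every $s=1,\dots,r$. It is evaluated on a curve by (\ref{eq:G}). It has {\em degree} $k$ if $\sum d_s=k$ for every monomial. In that case $G_r=0$ for $r>k$, and we call $G_k$ its {\em leading term}.

Every local invariant is a local expression. To see this, choose $\zeta=\theta+O(\theta^2)$ with $x-x(a)$ proportional to $\zeta^2$. From $dy=(-m)^{-1/2}d\theta$ and $dx=-\theta\,dy$ we get $t_0=1/m_0$, and the $t_j/t_0$ and the coefficients of $B$ are polynomials in the $m_j/m_0$ and $\beta$. Rescaling $u$ rescales $\zeta$, so the weights vanish. In the original variables $-d_s$ is the degree in $t$ at $a_s$, and invariance under rescaling $\zeta$ reads
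\begin{equation}\label{eq:weight}
3d_s=\sum2j+\sum(i+1),
\end{equation}
summed over the factors $t_j$ and the half-edges at $a_s$. Hence $d_s\geq1$ whenever $a_s$ appears. The degree of $F^g$ is $2g-2$.

Let $\partial_s$ be the derivative with respect to $\theta(p_s)$. It is a derivation of the polynomial ring which preserves each $d_{s'}$ and lowers the weight at $s$ by one. For small $c$ let $G^{\rm loc}(c)$ be the sum (\ref{eq:G}) taken over the points of $\theta^{-1}(c)$ near the branch points of $S$. It is holomorphic in $c$, its value at $0$ is $G(S)$, and its derivative at $0$ is
\[ DG=\sum_r\frac1{r!}\sum_{a_1,\dots,a_r}\sum_{s=1}^r\partial_sG_r(a_1,\dots,a_r).\]
Call $G$ {\em stationary} if $DG=0$ on every one-point curve on which $y$ has a pole of higher order than $x$.

\begin{lemma}\label{th:limit}
Let $G$ be a local expression.
\begin{enumerate}
\item[(i)] If $S$ satisfies (\ref{eq:A}) then $G(S_c)\to G(S)$ as $c\to0$.
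\item[(ii)] If on each one-point curve $G(S_c)$ is independent of the ordinary value $c$, then $G$ is stationary.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider a zero of $\theta$ which is not a branch point. Choose a coordinate there with $\theta=\tau^e$, and let $\ell$ be the order of the pole of $dx\,dy$. Then
\[ \frac m{\theta^3}=\frac{e^2}{\tau^2x_\tau y_\tau}\]
is $\tau^{\ell-2}$ times a unit. At a nearby point $p$ with $\theta(p)=c$ we may use the rescaled coordinate $u=(\theta-c)/c$, so that $\tau=\tau(p)(1+u)^{1/e}$. We have $m\,d\theta^{-3}=(1+u)^3(m/\theta^3)\,du^{-3}$. So in this coordinate $m_0=O(|c|^{(\ell-2)/e})$ and the ratios $m_j/m_0$ are bounded as $c\to0$.

The coefficients of $B$ are also bounded. This is clear for its regular part. The singular part $d\tau d\tau'/(\tau-\tau')^2$ is invariant under scaling, and the values $\tau(p)$ at the $e$ points differ by roots of unity. Since every $d_s\geq1$, each term of $G(S_c)$ which involves $p$ is $O(|c|^{(\ell-2)/e})$. This proves (i).

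On a one-point curve where $x$ and $y$ have poles of orders $n_x<n_y$, the exponent is $(n_y+n_x)/(n_y-n_x)>1$. Thus $G(S_c)=G^{\rm loc}(c)+o(c)$, which proves (ii).
\end{proof}

\begin{lemma}\label{th:free}
Given $r$ and $M$, there are $C$, $x$ and distinct branch points $a_1,\dots,a_r$ with the following property. Among the one-point curves $(C,x,y,B)$ on which $y$ has the higher pole order, one can prescribe arbitrarily the $M$-jets of $y$ at all branch points, subject to $dy\neq0$, and the symmetric coefficients $B_{a_s,i;a_{s'},j}$ for $i,j\leq M$.
\end{lemma}

\begin{proof}
Take $C$ of genus at least $r(M+1)$ and general points $a_1,\dots,a_r$. Holomorphic differentials then have arbitrary $M$-jets at these points. Adding symmetric products of them to $B$ gives arbitrary coefficients.

Choose a further point $\infty\in C$. Regular functions on $C-\{\infty\}$ have arbitrary jets at any finite set. By Bertini's theorem, a general function $x$ of large pole order with critical points at the $a_s$ has only simple critical points. The same argument gives $y$ with the prescribed jets, simple critical points and arbitrarily large pole order.
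\end{proof}

The jets of $m$ at the $a_s$ are then arbitrary too, subject to $m_{s,0}\neq0$, because any $m$ arises from the germ $dy=(-m)^{-1/2}d\theta$, $dx=-\theta\,dy$. So a relation among the data at $a_1,\dots,a_r$ which holds on all these curves is an identity of polynomials.

The lemma also lets us divide the jet of $y$ at each branch point $a$ by its own constant $\lambda_a$. This multiplies both $\theta$ and $m\,d\theta^{-3}$ near $a$ by $\lambda_a$. A monomial of $G_r(a_1,\dots,a_r)$ has degree $d_s$ in $\lambda_{a_s}$, and $\partial_s$ lowers this degree by one. We call the degree in $\lambda_a$ the {\em degree at $a$}. If $G$ is stationary, then the terms of $DG$ with given degrees at all branch points sum to zero. In the same way, a local expression which vanishes on all one-point curves is zero.

\begin{prop}\label{th:lead}
A stationary local expression of degree $k$ with $G_k=0$ is zero.
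\end{prop}

\begin{proof}
Suppose not, and let $r<k$ be maximal with $G_r\neq0$. Let $G_r^{(s)}$ be the sum of the monomials of $G_r$ with $d_s\geq2$. The terms of $DG$ with positive degree at each of $a_1,\dots,a_r$ give the polynomial identity
\[\sum_{s=1}^r\partial_sG_r^{(s)}=0.\]
The $s$th summand has weight $-1$ at $s$ and weight $0$ at the other indices. So each summand vanishes.

Up to a linear change, the variables which involve $s$ are the successive $\partial_s$-derivatives of the following independent quantities: $m_{s,0}$, the $\beta_{s,0;s',j}$ with $s'\neq s$, and the coefficients of the even powers of $u$ in $\sum\beta_{s,i;s,j}u^i(-u)^j$. A Laurent polynomial killed by $\partial_s$ contains none of these variables, as one sees by looking at the highest derivative which occurs. Since $d_s\neq0$, it follows that $G_r^{(s)}=0$ for all $s$. But $r<k$, so every monomial of $G_r$ has some $d_s\geq2$. This is a contradiction.
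\end{proof}

\subsection{The variation of $F^g$.}

From now on we take the coordinate $\zeta$ with $x=x(a)+\zeta^2/2$, and put $v=y_-/\zeta=\sum t_j\zeta^{2j}$. Write $R$ for the regular part of $B$ near $(a,a)$, and define $B_x$ like $B_y$ with $x$ in place of $y$. Near $a$,
\begin{equation}\label{eq:Bx}
B_x=\frac{d\zeta^2}{4\zeta^2}+R(z,z).
\end{equation}
The function $B_x/dx^2$ has poles only at the branch points, since $B_x$ has at most double poles at the poles of $dx$.

\begin{lemma}\label{th:partial}
On the summands $G_r$ of a local invariant, $\partial_s$ acts as the derivation which kills the $t_j$ and acts on each half-edge at $a_s$ by
\begin{equation}\label{eq:partial}
\varphi_{2i}\mapsto-(2i+1)(t_0\varphi_{2i+1}+t_1\varphi_{2i-1}+\dots+t_i\varphi_1).
\end{equation}
\end{lemma}

\begin{proof}
We compute the data of $(x+cy,y)$ modulo $c^2$. Write $y_+=h(x)$, and put $\xi=\zeta+cv(\zeta)$ and $X=x(a)+\xi^2/2$. Then $X=x+cy_-$, so $x+cy=X+ch(X)$ and the new involution is $\xi\mapsto-\xi$. The odd part of $y(\xi-cv(\xi))$ is $y_-(\xi)(1-ch'(X))$, and $d(x+cy)=(1+ch'(X))\xi\,d\xi$. Hence the $t_j$ do not change.

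A form $\phi(\zeta)d\zeta$ becomes $(\phi-c(v\phi)_\xi)d\xi$, which gives (\ref{eq:partial}). The singular part of $B$ contributes a further series in $\xi,\xi'$. Because $v$ is even, all its terms have odd total degree, so it does not affect $B_{a,2i;a,2j}$.
\end{proof}

The next proof uses a local form of the cubic loop equation, compare \cite{BE}.

\begin{prop}\label{th:Fstat}
$DF^g=0$ on every spectral curve.
\end{prop}

\begin{proof}
Write
\[E(z,w)=\omega^{g-1}_2(z,w)+\sum_{h=1}^{g-1}\omega^h_1(z)\omega^{g-h}_1(w)=\sum E_{a,i;b,j}\,\eta_{a,i}(z)\eta_{b,j}(w).\]
Cutting an edge in Proposition~\ref{th:stable} shows that a variation of $B$ at fixed $t$ gives $\delta F^g=\frac12\sum E_{a,i;b,j}\,\delta B_{a,i;b,j}$. Only even $i,j$ occur. By (\ref{eq:eta}) and (\ref{eq:partial}),
\begin{equation}\label{eq:DF}
DF^g=-\sum_a\Res_{z=a}\frac{y_-E_{-+}(z,z)}{dx},
\end{equation}
where the subscripts give the parity in each variable.

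Put $\omega=\omega^{g-1}_1$ and
\[H(z_1,z_2,z_3)=\omega^{g-2}_3+\sum_{\rm cyclic}\ \sum_{h+h'=g-1}\omega^h_2(z_1,z_2)\omega^{h'}_1(z_3)+\sum_{h_1+h_2+h_3=g}\ \prod_{i=1}^3\omega_1^{h_i}(z_i),\]
with all genera in the sums positive. The recursion (\ref{eq:rec}) says that its bracket plus $2y_-dx\,(\omega^g_{n+1})_-$ is $O(\zeta^2)d\zeta^2$. Applying this to the factor depending on $z$ in each term of $E$ gives, for general $w$,
\begin{multline*}
H(z,\hat z,w)+B(z,\hat z)\omega(w)+B(z,w)\omega(\hat z)+B(\hat z,w)\omega(z)\\+2y_-dx(z)\,E_-(z,w)=O(\zeta^2),
\end{multline*}
where $E_-$ is the odd part in $z$.

Take the even part in $w$, for $w$ near $a$ with coordinate $\zeta'$. The singular parts of $B(z,w)$ and $B(\hat z,w)$ both become $2\zeta\zeta'd\zeta d\zeta'/(\zeta^2-\zeta'^2)^2$. This multiplies $\omega(z)+\omega(\hat z)=O(\zeta)$, so it contributes $O(\zeta^2)$ and may be dropped. What remains has poles only along $\zeta=0$, so it is $\zeta^2$ times a holomorphic expression in both variables. Put $w=z$, divide by $dx^2$ and take the residue. Terms with only even factors are $O(\zeta^3)$ and do not contribute. Since $B(z,\hat z)=-d\zeta^2/4\zeta^2+R_{++}-R_{--}$, we get
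\begin{align*}
2\Res_a\frac{y_-E_{-+}}{dx}&=\Res_a\frac{H_{--+}+(d\zeta^2/4\zeta^2+R_{--})\,\omega_++2R_{-+}\,\omega_-}{dx^2}\\
&=\Res_a\frac{H(z,z,z)+3B_x\,\omega}{3\,dx^2}.
\end{align*}
The second equality uses (\ref{eq:Bx}) and the fact that an odd 1-form has no residue. The last expression is a meromorphic 1-form on $C$ with poles only at branch points. So (\ref{eq:DF}) vanishes by the residue theorem.
\end{proof}

\section{Proofs}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{th:formula}]
The invariance of $\pv W_\Gamma$ follows from Lemmas~\ref{th:vertex} and \ref{th:regular} and (P3). For $\Gamma\in\cg_{g,0}$ and $k=2g-2$ put
\[ I_\Gamma(S)=\pv\,[W_\Gamma^{\rm loc}]_0 .\]

We first show that $I_\Gamma$ is a local expression of degree $k$. The function $W^{\rm loc}_\Gamma$ is a sum over maps from the vertices of $\Gamma$ to the branch points. Fix a map with image $\{a_1,\dots,a_r\}$. Expand $m$ and $B$ in Taylor series at these points, using
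\[\sigma=\sum_{i,j}\beta_{s,i;s,j}\theta^{i+j}+\frac{m''}{12m}-\frac{m'^2}{16m^2}.\]
Each resulting term is a monomial in the $m_{s,0}^{-1}$, $m_{s,j}$ and $\beta$, times a product $h_1\cdots h_r$. In the monomial, $d_s$ is the number of vertices sent to $a_s$. The factor $h_s\in\ca_{d_s}$ depends only on the variables of these vertices and not on the curve. The operators (\ref{eq:YT}) are unchanged by rescaling $\theta$ at fixed $m\,d\theta^{-3}$, so $h_s$ is homogeneous and its degree is minus the weight of the monomial at $s$. There are finitely many terms of total degree zero. By (P1) and (P2) only those with all weights zero survive integration. So $I_\Gamma$ is a local expression.

When $r=k$ each $h_s$ is a monomial in one variable, and only the constant terms survive. Hence the leading term of $I_\Gamma$ is the sum of $V_\Gamma$ over all orderings of $a_1,\dots,a_k$. The leading term of $F^g$ comes from the stable graphs with $k$ vertices at distinct branch points. All their vertices have type $(0,3)$ or $(1,1)$. By Lemma~\ref{th:vertex} and the remark after it, $F^g$ and $\sum I_\Gamma/|\Aut\Gamma|$ have the same leading term.

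For ordinary $c$, every zero of the Gauss map of $S_c$ is a branch point. By Lemma~\ref{th:regular}, (P2) and (P3),
\begin{equation}\label{eq:Ic}
I_\Gamma(S_c)=\pv\,[W_\Gamma(\theta_1+c,\dots,\theta_k+c)]_0=\pv W_\Gamma .
\end{equation}
Thus $I_\Gamma$ is stationary by Lemma~\ref{th:limit}(ii). So is $F^g$, by Proposition~\ref{th:Fstat}. Proposition~\ref{th:lead} now gives the identity of local expressions
\begin{equation}\label{eq:univ}
F^g=\sum_{\Gamma\in\cg_{g,0}}\frac{I_\Gamma}{|\Aut\Gamma|}.
\end{equation}
Finally, if (\ref{eq:A}) holds then $I_\Gamma(S)=\pv W_\Gamma$ by (\ref{eq:Ic}) and Lemma~\ref{th:limit}(i).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:unique}]
One-point curves satisfy (\ref{eq:A}), so the $F^g$ have the stated symmetry by Theorem~\ref{th:formula}.

Conversely let $G$ have this symmetry. By rescaling $y$ we may assume that $G$ has a single degree $k\geq1$. Adding a multiple of the first coordinate to the second does not change a local invariant. So for ordinary $c$
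\[G(x+cy,y)=G(y,-x-cy)=G(y,-x),\]
and $G$ is stationary by Lemma~\ref{th:limit}(ii). By Proposition~\ref{th:lead} it is enough to find a polynomial in the $F^g$ with leading term $G_k$.

The terms of $DG=0$ with degree one at $a_1,\dots,a_{k-1}$ and degree zero at all other branch points give
\begin{equation}\label{eq:star}
\sum_{b\neq a_1,\dots,a_{k-1}}\partial_kG_k(a_1,\dots,a_{k-1},b)+\sum_{s=1}^{k-1}\partial_sG^{(s)}_{k-1}(a_1,\dots,a_{k-1})=0,
\end{equation}
where $G^{(s)}_{k-1}$ is the part of $G_{k-1}$ with $d_s=2$. The rest of the proof is an analysis of this equation.

\medskip\noindent{\em Step 1. The vertices of $G_k$ are $Y$ and $T$.}
In $G_k$ all $d_s=1$. By (\ref{eq:weight}), the factor of a monomial at each index is $t_0^{-1}$ times one of the following: three half-edges of order 0; one half-edge of order 2; or $t_1/t_0$ times one half-edge of order 0. If three edges lead to other indices, the factor is $Y$. Otherwise exactly one edge does. The terms in which one edge leaves the index $k$ have the form
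\[\frac1{t_0}\sum_\varphi\Big(\lambda^\varphi_1\,\varphi_2+\lambda^\varphi_2\,\varphi_0B_{00}+\lambda^\varphi_3\,\frac{t_1}{t_0}\varphi_0\Big).\]
Here $\varphi$ runs over the forms $\eta_{a_s,j}$ with $s<k$, expanded at $a_k$, and the $\lambda^\varphi_i$ do not involve the index $k$.

The substitution $\zeta\mapsto\zeta+\epsilon\zeta^3$ at $a_k$ fixes $\varphi_0$ and $t_0$. It adds $3\epsilon\varphi_0$ to $\varphi_2$, $\epsilon$ to $B_{00}$ and $5\epsilon t_0$ to $t_1$. Independence of coordinates therefore gives $3\lambda^\varphi_1+\lambda^\varphi_2+5\lambda^\varphi_3=0$.

By (\ref{eq:partial}), the coefficient of $t_{b,1}/t_{b,0}$ in (\ref{eq:star}) is $-\sum(3\lambda_1^\varphi+\lambda^\varphi_3)\varphi_1$. Lemma~\ref{th:free}, with $a_k=b$, gives $3\lambda^\varphi_1+\lambda^\varphi_3=0$. So $(\lambda^\varphi_1,\lambda^\varphi_2,\lambda^\varphi_3)$ is a multiple of $(\frac1{24},\frac12,-\frac18)$, which is the operator $T$.

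The same holds at every index. Hence $G_k$ is a linear combination of the functions $V_\Gamma$, where $\Gamma$ may now be disconnected. In particular $G_k$ is determined by its monomials in which every index has three half-edges of order 0. These correspond to trivalent graphs with loops allowed, a vertex $T$ being detected by its term $\varphi_0B_{00}$. If $k$ is odd there are no such graphs and $G=0$.

Define the {\em normalised coefficient} of a monomial to be its coefficient times the number of automorphisms of its graph which fix the vertices and preserve the orders. This amounts to labelling the half-edges: an operation on half-edges then contributes once for each choice of half-edges in the resulting graph. For a trivalent graph $\Delta$ with $k$ vertices, let $\nu(\Delta)$ be its normalised coefficient in $G_k$. By symmetry it depends only on the isomorphism class of $\Delta$.

\medskip\noindent{\em Step 2. The sum over $b$.}
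From (\ref{eq:YTzeta}), (\ref{eq:Bx}) and (\ref{eq:partial}),
\[\partial Y(\varphi^1,\varphi^2,\varphi^3)=-\Res_b\frac{\varphi^1\varphi^2\varphi^3}{dx^2},\qquad \partial T(\varphi)=-\frac12\Res_b\frac{\varphi\,B_x}{dx^2}.\]
In (\ref{eq:star}) the forms $\varphi$ are among the $\eta_{a_s,j}$ with $s<k$. So these are residues of global 1-forms on $C$ with poles only at branch points. By the residue theorem we may replace $-\sum_b\Res_b$ with $\sum_{s<k}\Res_{a_s}$, and evaluate the new residues by (\ref{eq:eta}) and (\ref{eq:Bx}). In terms of graphs, $\Res_{a_s}$ merges the vertex $k$ with the vertex $s$. An edge between them is either contracted, using the singular term of (\ref{eq:eta}), or becomes a loop. Equation (\ref{eq:star}) now involves only the data at $a_1,\dots,a_{k-1}$. By Lemma~\ref{th:free} it is an identity of polynomials.

\medskip\noindent{\em Step 3. A relation for $\nu$.}
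Let $\gamma$ be a graph on the vertices $1,\dots,k-1$ in which the vertex 1 has four half-edges $e_1,e_2,e_3,e_4$ and all other vertices are trivalent. Let $\gamma_{12|34}$ be the trivalent graph obtained by replacing the vertex 1 with an edge, with $e_1,e_2$ at one end and $e_3,e_4$ at the other. Give $e_1$ order 2, $e_2$ order 1, and all other half-edges order 0. We compute the normalised coefficient in (\ref{eq:star}) of the corresponding monomial times $\prod_st_{a_s,0}^{-1}$.

Only even orders occur in $G$. So the half-edge $e_2$ must be produced by $\partial_1$ in the second sum, or by $\Res_{a_1}$ in the first. No monomial containing a factor $t_j$ with $j>0$ can contribute.

By (\ref{eq:partial}) the second sum contributes $-A$, where $A$ is the normalised coefficient in $G^{(1)}_{k-1}$ of $\gamma$ with $e_1$ of order 2 and all other half-edges of order 0.

In the first sum the vertex 1 brings three half-edges of order 0, or one of order 2. The vertex $k$ brings three half-edges, or only one if we take the singular term of (\ref{eq:Bx}). A contraction removes two half-edges. There are three ways to be left with four.
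\begin{enumerate}
\item[(a)] Each vertex brings three and one edge is contracted. Two half-edges of order 0 remain from the vertex 1. The two from the vertex $k$ are weighted by $\Res\zeta^{-4}\phi^1\phi^2d\zeta=\sum_{i+j=3}\varphi^1_i\varphi^2_j$. They must be $e_1$ and $e_2$, and the contribution is $\nu(\gamma_{12|34})$.
\item[(b)] The vertex 1 brings $e_1$ alone. The vertex $k$ brings $e_2,e_3,e_4$, weighted by $\Res\zeta^{-2}\phi^1\phi^2\phi^3d\zeta$. The contribution is the normalised coefficient $A'$ in $G_k$ of the graph in which $e_1$, of order 2, is detached from $e_2,e_3,e_4$, of order 0.
\item[(c)] The vertex 1 brings three and the vertex $k$ brings one. The orders are then $0,0,0,3$, so there is no contribution.
\end{enumerate}
Hence $\nu(\gamma_{12|34})=A-A'$. Neither $A$ nor $A'$ depends on which of $e_2,e_3,e_4$ was given order 1. Therefore
\begin{equation}\label{eq:IH}
\nu(\gamma_{12|34})=\nu(\gamma_{13|24})=\nu(\gamma_{14|23}).
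\end{equation}

\medskip\noindent{\em Step 4. Conclusion.}
Equation (\ref{eq:IH}) says that $\nu$ is invariant under Whitehead moves. Two connected trivalent graphs with the same first Betti number $g$ are related by such moves. Indeed, cutting the edges outside a spanning tree gives a trivalent tree with $g$ pairs of leaves, and any two trivalent trees with the same labelled leaves are related by these moves. So $\nu(\Delta)$ depends only on the list $g_1,\dots,g_l\geq2$ of first Betti numbers of the components of $\Delta$, where $\sum(2g_i-2)=k$.

By Proposition~\ref{th:stable}, the function $\nu$ attached to $F^g$ is 1 on connected graphs and 0 on the others. So the function attached to $F^{g_1}\cdots F^{g_l}$ is a non-zero constant on graphs with the list $g_1,\dots,g_l$, and 0 on the others. It follows that exactly one linear combination of these products has leading term $G_k$, and it equals $G$ by Proposition~\ref{th:lead}. Taking $G=0$ shows that the $F^g$ are algebraically independent.
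\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:omega}]
Equation (\ref{eq:univ}) in genus $g+n$ is an identity of polynomials, so we may evaluate it on any data. Adjoin to the branch points of $S$ new indices $s=1,\dots,n$, and keep the monomials with $d_s=1$ at each new index. At a new index take $m=1$, so that $\zeta=\theta$, $t_0=1$ and $t_j=0$ for $j>0$. Let the regular part of $B$ vanish at and between the new indices. Between $s$ and the branch points of $S$ let it be $\epsilon_s\,\theta^2d\theta\otimes B(z_s,\cdot)$.

Now take the coefficient of $\epsilon_1\cdots\epsilon_n$. On both sides of (\ref{eq:univ}) each new index carries a single univalent vertex, which contributes $T(\theta^2d\theta)=1/24$. Deleting these vertices leaves a connected graph of genus $g$ with $n$ labelled legs, carrying the forms $B(z_s,\cdot)$. By Proposition~\ref{th:stable} the left side becomes $24^{-n}\omega^g_n$. By (P1) and (P2) the right side becomes $24^{-n}$ times the stated sum.
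\end{proof}

\begin{proof}[Proof of Corollary~\ref{th:WK}]
For the Airy curve $x=z^2/2$, $y=z$ one has \cite{EO,Kon}
\[\omega^g_n=\sum_d\int_{\overline{\modm}_{g,n}}\psi_1^{d_1}\cdots\psi_n^{d_n}\ \prod_{i=1}^n\frac{(2d_i+1)!!\,dz_i}{z_i^{2d_i+2}}.\]
Here $\theta=-z$, $m=-1$ and $\sigma=0$. The coefficient of $z_i^{-2d_i-2}dz_i$ in $B(z_i,\cdot)$ is $-(2d_i+1)\theta^{2d_i}d\theta$. The signs from the $2g-2+n$ vertices and the $n$ legs cancel. A univalent vertex applies $\frac1{48}d^2/d\theta^2$ to $(\theta_v-\theta_{v'})^{-2}$, which gives $\frac18(\theta_v-\theta_{v'})^{-4}$. Now use Theorem~\ref{th:omega} and (P2).
\end{proof}

\section{Examples}\label{sec:ex}

The following calculations check the signs and constants against known values. The round probability measure $dA$ satisfies
\[\pv\frac{dA(\theta_2)}{(\theta_1-\theta_2)^j}=\Big(\frac{\bar\theta_1}{1+|\theta_1|^2}\Big)^j,\]
and $|\theta_1|^2/(1+|\theta_1|^2)$ is uniformly distributed on $[0,1]$. It follows that
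\begin{equation}\label{eq:beta}
\pv\frac{\theta_1^i\theta_2^j}{(\theta_1-\theta_2)^{i+j}}=\frac{(-1)^j\,i!\,j!}{(i+j+1)!}.
\end{equation}

\subsection{\fbox{$x=z^2/2,\ y=z$} Intersection numbers}

The set $\cg_{1,2}$ has two graphs. One is a double edge with a leg at each end, and has two automorphisms. The other has both legs at a trivalent vertex, joined to a univalent vertex. Corollary~\ref{th:WK} and (\ref{eq:beta}) give
\[3\int_{\overline{\modm}_{1,2}}\psi_1^2=\frac12\cdot\frac15+\frac18\cdot\frac15=\frac18,\qquad \int_{\overline{\modm}_{1,2}}\psi_1\psi_2=\frac12\cdot\frac1{30}+\frac18\cdot\frac15=\frac1{24}.\]

\subsection{\fbox{$x=z+1/z,\ y=z$} Lattice points}

After a translation $\theta=z^{-2}$. Then $m=-4\theta^3$, $\sigma=0$ and $T=-\frac1{12}(\theta^3f')'$. Put $X=\theta_1\theta_2/(\theta_1-\theta_2)^2$, so that $\pv X^2=1/30$ and $\pv X^3=-1/140$. The two graphs in $\cg_{2,0}$ give the following values.

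\begin{center}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{||l|c|c|c||}
\hline\hline
$\Gamma$&$|\Aut\Gamma|$&$W_\Gamma$&$\pv W_\Gamma$\\ \hline
triple edge&12&$6X^2+32X^3$&$-1/35$\\ \hline
single edge&2&$\frac14X^2+\frac53X^3$&$-1/280$\\
\hline\hline
\end{tabular}
\end{center}

\noindent Hence $F^2=-\frac1{420}-\frac1{560}=-\frac1{240}=\chi(\modm_2)$.

For $x=z+1/z$ and general $y$, the quasi-polynomial $N^g_n(b_1,\dots,b_n)$ of \cite{NS} is the coefficient of $\prod b_iz_i^{b_i-1}dz_i$ in $\omega^g_n$. So it is given by the sum in Theorem~\ref{th:omega} with $z^{-b_i-1}dz$ on the $i$th leg. For $y=z$ we have $T(z^{-b-1}dz)=(\pm1)^b(b^2-4)/96$ at $z=\pm1$. Thus $N^1_1(b)=(b^2-4)/48$ for even $b$ and $0$ for odd $b$, as in \cite{NS}.

\subsection{\fbox{$x=z+1/z,\ y=\ln z$} Plancherel measure}

Both this curve and $(y,-x)$ satisfy (\ref{eq:A}), since $dx\,dy$ has triple poles at $0$ and $\infty$. The second curve has no branch points, so each $I_\Gamma$ vanishes on it. Therefore every integral in (\ref{eq:main}) is zero. The vanishing of $F^g$ for $g\geq2$, recorded in \cite{NS}, holds graph by graph.

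\end{document}
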